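\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Construction of Lumps with prescribed interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the lumps of a Bogoyavlenskii-Kadomtsev-Petviashvili equation can perform any slow motion chosen in advance. Given $n$ smooth non-colliding paths, dilated by $\eps^{-1}$ in space and $\eps^{-2}$ in time, we construct an exact nonsingular rational solution which, on a disc containing the paths, differs by $O(\eps^{1-\delta})$ from $n$ fundamental lumps following them. In particular, lumps can trace every braid. For analytic paths a $\tau$-function whose degree is a power of $\log(1/\eps)$ is sufficient, and in general necessary. The same results hold for the KPI equation.
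\end{abstract}

\section{Introduction}
Lumps of the KPI equation with different velocities cross without deflection \cite{MZ}, whereas lumps with a common wave number scatter in a nontrivial way \cite{GPS}, \cite{ACTV}. For large times or large parameters, the latter form patterns described by the roots of special polynomials. These include Wronskian-Hermite and Yablonskii-Vorob'ev patterns \cite{YY1}, \cite{CZ}, concentric rings \cite{YY2} and Umemura patterns \cite{YY3}; see also \cite{QW}.

This paper deals with the Bogoyavlenskii-Kadomtsev-Petviashvili equation in the version called KP-BI,
\begin{equation}\label{kpb}
4u_{xt}+u_{xxxy}+8u_xu_{xy}+4u_{xx}u_y=\omega_{yy},\qquad u_y=\omega_x .
\end{equation}
Est\'evez \cite{E} constructed solutions of (\ref{kpb}) that depend on one wave number and two integers. She exhibited two lumps separating like $|t|^{1/2}$ and three lumps separating like $|t|^{1/3}$. Gram determinant solutions and further degenerate lumps were given in \cite{Gram}, \cite{EPJ}.

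These works start from a family of solutions and find the motion of its lumps. We solve the inverse problem: the motion is given, and we find the solution. A single wave number is enough to make any number of well separated lumps follow arbitrary smooth trajectories during a long time interval. The error in their positions tends to zero, although the lengths of the trajectories grow without bound.

We use several earlier ideas. The poles of rational KP solutions obey the Calogero-Moser equations \cite{K1}, and a particle model of this kind for lumps appears in \cite{GPS}. Simple zeros of a Wronskian are associated with lumps in \cite{YY1}, \cite{CZ}. The residue computation in Section 2.4 is due to Krichever \cite{K2}. Runge-type approximation has been used to prescribe the motion of hot spots of linear parabolic equations \cite{EGP} and to control point vortices \cite{AHY}. The new ingredient is a quantitative nonlinear approximation theorem for Wronskians (Proposition \ref{prop}), which allows the number of Darboux transformations to grow with the size of the configuration.

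Section 2 develops the method, and Section 3 applies it to lumps.

\section{The $\tau$-function method for KP-BI}

\subsection{Lax pair and Darboux iteration}
We need the following standard facts \cite{JM}, \cite{MOS}. Let $\partial_p=\partial/\partial t_p$, and let
\[
\partial_p\psi_j=\partial_1^p\psi_j,\qquad \partial_p\chi_j=(-1)^{p-1}\partial_1^p\chi_j,\qquad j=1,\dots,m .
\]
Then the Wronskian of the $\psi_j$ satisfies the Hirota equations
\begin{equation}\label{hir}
(D_1^4+3D_2^2-4D_1D_3)\,\tau\cdot\tau=0,\qquad (D_1^3D_2+2D_2D_3-3D_1D_4)\,\tau\cdot\tau=0 .
\end{equation}
So does $\det(\Omega_{i,j})$, where $\Omega_{i,j}=\int_{-\infty}^{t_1}\psi_j\chi_i\,dt_1$, if the functions and their derivatives decay exponentially at $-\infty$. This determinant is the $m$-fold iteration of the Darboux transformation used in \cite{E}.

For $F=\log\tau$, equations (\ref{hir}) read
\[
F_{1111}+6F_{11}^2+3F_{22}-4F_{13}=0,\qquad F_{1112}+6F_{11}F_{12}+2F_{23}-3F_{14}=0 .
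\]
Elimination of $F_{123}$ gives
\[
F_{11112}+4F_{111}F_{12}+8F_{11}F_{112}+F_{222}-2F_{114}=0.
\]
With $(t_1,t_2,t_3,t_4)=(x,iy,0,-it/2)$ this is (\ref{kpb}) for $u=F_x$, $\omega=F_y$. The seed Lax pair is therefore
\begin{equation}\label{lax}
\psi_y=i\psi_{xx},\qquad \psi_t=-\tfrac i2\psi_{xxxx},
\end{equation}
and we may take $\chi_j=\overline{\psi_j}$. (The lump formulas of \cite{E} have $4t$ in place of our $t$.)

Fix $k=a+ib$ with $a>0$, and put
\begin{equation}\label{Z}
Q=kx+ik^2y-\tfrac i2k^4t,\qquad Z=X+iY=x+2iky-2ik^3t .
\end{equation}
The real variables $X,Y$ are moving coordinates in which $\partial_x=\partial_X$. The eigenfunction $(Z+\frac1{2a})e^Q$ gives the fundamental lump
\begin{equation}\label{lump}
\tau_0=X^2+Y^2+\frac1{4a^2},\qquad u_0(Z)=\partial_x\log\tau_0 ,
\end{equation}
whose profile $u_{0,x}$ has height $8a^2$.

\subsection{$\tau$-functions in slow variables}
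Since $Y=2a\,(y-(a^2-3b^2)t)$, we have
\[
iy-3ik^2t=\frac{iY}{2a}+ct,\qquad c=2a(3b-ia)\neq0 .
\]
Fix a square root of $c$. For $\eps>0$ define
\begin{gather}
\nonumber \mu=\eps c^{-1/2},\qquad z=\mu Z,\qquad s=\eps^2t,\\
s_1=\frac{\mu m}{2a},\qquad s_2=\frac{i\mu^2Y}{2a},\qquad s_3=-2ik\mu^3t,\qquad s_4=-\tfrac i2\mu^4t .\label{slow}
\end{gather}
A \emph{heat polynomial} is a polynomial solution $f(z,s)$ of $f_s=f_{zz}$. Let $f_1,\dots,f_m$ be linearly independent heat polynomials of degree at most $D$ in $z$. Differentiation shows that
\begin{equation}\label{psi}
\psi_j=P_je^Q,\qquad P_j=\exp\Big(\sum_{p=1}^4s_p\partial_z^p\Big)f_j(z,s)
\end{equation}
solves (\ref{lax}). Here the exponential is applied before the substitution (\ref{slow}).

Let $\Delta(\xi)=\det(\xi_i^{j-1})$ and $\Xi=\xi_1+\dots+\xi_m$. Denote by $\langle\cdot\rangle$ the mean for the probability measure on $(0,\infty)^m$ proportional to $\Delta(\xi)^2e^{-2a\Xi}d\xi$. By Andr\'eief's identity (the integral form of the Cauchy-Binet formula), $\det(\Omega_{i,j})$ is a positive constant times $e^{2m\,{\rm Re}\,Q}\tau$, where
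\begin{equation}\label{tau}
\tau=\langle|S|^2\rangle,\qquad S=\Big(\prod_{l<m}l!\Big)\,\frac{\det\big(P_j(x-\xi_i,y,t)\big)}{\Delta(-\mu\xi)} .
\end{equation}
The exponential only adds constants to $u$ and $\omega$. Hence $u=\partial_x\log\tau$, $\omega=\partial_y\log\tau$ solve (\ref{kpb}). The function $\tau$ is a polynomial in $(x,y,t)$ of degree at most $2mD$. It is positive, because for every $(y,t)$ the $P_j$ are linearly independent functions of $x$.

The solution is also localized. To see this, fix $t$ and choose a basis $f_j$ with distinct degrees $n_j$. Give $Z$ and $\xi_i$ weight one and $Y$ weight two. Then $S$ has weight at most $N=\sum n_j-m(m-1)/2$, and the coefficient of $Z^N$ is a nonzero constant, coming from the Wronskian of the monomials $Z^{n_j}$. So the leading part of $\tau$ in $(X,Y)$ is a multiple of $|Z|^{2N}$, and $u_x=O(|Z|^{-2})$.

By homogeneity, $\Xi$ has the Gamma distribution with shape $m^2$ and rate $2a$. Thus
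\begin{equation}\label{nu}
\nu=\frac{\Xi}{m}-\frac m{2a}\quad\mbox{satisfies}\quad\langle\nu\rangle=0,\quad\langle\nu^2\rangle=\frac1{4a^2},\qquad\mbox{and}\qquad
\langle\Xi^{2p}\rangle^{1/2}\le\Big(\frac{m^2+2p}{2a}\Big)^p .
\end{equation}

For a set of integers $L=\{0\le l_1<\dots<l_m\}$ put
\[
\pi_L=\det(\partial_z^{l_i}f_j),\qquad |L|=\sum_i(l_i-i+1).
\]
The only minors with $|L|=0$ and $|L|=1$ are the Wronskian $W$ of the $f_j$ and its derivative $W_z$. Define $({\cal L}_p\pi)_L$ as the sum of the $m$ determinants obtained by replacing one $l_i$ with $l_i+p$. Each of these is zero or $\pm\pi_{L'}$ with $|L'|=|L|+p$. The minors of the functions $\exp(\sum s_p\partial_z^p)f_j$ are then
\begin{equation}\label{flow}
\pi^\sharp=\exp\Big(\sum_{p=1}^4s_p{\cal L}_p\Big)\pi .
\end{equation}
Taylor's formula and the Cauchy-Binet formula give
\begin{equation}\label{schur}
S=\sum_{|L|\le mD}(-\mu)^{|L|}\Big(\prod_i\frac{(i-1)!}{l_i!}\Big)\,{\rm Sch}_L(\xi)\,\pi^\sharp_L ,
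\end{equation}
where ${\rm Sch}_L=\det(\xi_i^{l_j})/\Delta(\xi)$ is a Schur polynomial. These polynomials are nonnegative for $\xi_i>0$, and Pieri's rule implies $\sum_{|L|=p}{\rm Sch}_L\le\Xi^p$.

\subsection{Singular manifolds with prescribed zeros}
We now look for $f_j$ whose Wronskian vanishes close to given curves. Put
\[
\eta=m^{-1/2},\qquad I_\kappa=\{s\in\mathbb C:\ {\rm dist}(s,[0,1])<\kappa\eta\}.
\]
Fix $n$, $r\ge1$ and $C_0$. Let $q_1,\dots,q_n$ be holomorphic in $I_8$, with
\begin{equation}\label{hyp}
|q_j|\le r/100,\qquad |q_j'|,\,|q_j''|\le C_0,\qquad |q_i-q_j|\ge1/C_0\quad(i\ne j).
\end{equation}
In the rest of Section 2, $m$ is sufficiently large. The threshold for $m$ and all constants $C$ depend only on $n,r,C_0$.

Let $\Pi=\prod_j(z-q_j(s))$. By Hermite interpolation of $G_{zz}$ at the points $q_j$, there is a polynomial $G$ in $z$ of degree at most $2n+1$ such that $T=\Pi e^G$ and $V=2\partial_z^2\log T$ satisfy, for every $j$,
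\begin{equation}\label{V}
V=-\frac2{\zeta^2}+v_0+v_1\zeta+O(\zeta^2),\qquad \zeta=z-q_j,\qquad v_0=-\frac{(q_j')^2}2,\qquad v_1=-\frac{q_j''}2 .
\end{equation}
We take $G=G_z=0$ at $z=0$. The coefficients of $G$ are then holomorphic and bounded by $C$ in $I_8$. The value of $v_1$ supplies the force needed to move $q_j$. The value of $v_0$ will cancel the first order effect of $s_3$.

\begin{proposition}\label{prop}
There are linearly independent heat polynomials $f_1,\dots,f_m$ of degree less than $2m^6$ in $z$, and a holomorphic function $g(s)$, such that for $|z|\le r$ and $s\in I_3$
\begin{gather}
W=e^{g+G}(\Pi+E),\qquad |E|\le Ce^{-m/2},\label{Pa}\\
|\pi_L|\le C\,m^{10|L|}\,|e^{g}|\qquad\mbox{for all }L.\label{Pb}
\end{gather}
\end{proposition}

The proof occupies the next three subsections.

\subsection{The formal eigenfunction}
The series $e^{\lambda z+\lambda^2s}\sum_{j\geq0} w_j\lambda^{-j}$ formally solves $\Psi_s=\Psi_{zz}+V\Psi$ if
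\begin{equation}\label{rec}
2w_{j+1,z}=w_{j,s}-w_{j,zz}-Vw_j,\qquad w_0=1,\quad w_1=-T_z/T .
\end{equation}
We claim that all $w_j$ are rational in $z$, and that their only finite poles are simple poles at $q_1,\dots,q_n$. Near one of these points $q$, write $w_j={\sf a}_j\zeta^{-1}+{\sf b}_j+{\sf c}_j\zeta+\dots$. The right side of (\ref{rec}) is
\[
\frac{q'{\sf a}_j+2{\sf b}_j}{\zeta^2}+\frac{{\sf r}_j}{\zeta}+({\sf b}_j'-q'{\sf c}_j-v_0{\sf b}_j-v_1{\sf a}_j)+O(\zeta),\qquad {\sf r}_j={\sf a}_j'+2{\sf c}_j-v_0{\sf a}_j .
\]
If ${\sf r}_j=0$ at every $q$, then $w_{j+1}$ has the claimed form, with
\[
2{\sf a}_{j+1}=-q'{\sf a}_j-2{\sf b}_j,\qquad 2{\sf c}_{j+1}={\sf b}_j'-q'{\sf c}_j-v_0{\sf b}_j-v_1{\sf a}_j .
\]
It follows that ${\sf r}_{j+1}=-\frac12q'{\sf r}_j-(v_1+\frac12q''){\sf a}_j=0$. Since ${\sf r}_0=0$, the claim holds by induction.

Next we choose the integration constants. Put
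\[
\ell=e^4r,\qquad B=\frac{m}{576\,\ell},\qquad \varrho=576\,e^{13}\ell ,
\]
and require $w_j(\varrho,s)=0$ for $j\ge2$. We shall show that
\begin{equation}\label{wb}
|w_j|\le(B/e)^j\qquad\mbox{for }1\le j\le m+1,\quad r/80\le|z|\le80r,\quad s\in I_7 .
\end{equation}
Write $z=\varrho e^\theta$ with $\theta$ complex. Fix $J\ge1$, and for $1\le j\le J$ let
\[
N_j=\sup\big\{e^{-J|\theta|}|w_j|:\ |\theta|\le5-j/J,\ s\in I_{8-j/J}\big\}.
\]
On these sets $|z|\geq r$, so $|V|\le C$ and $N_1\le C$. We have
\[
2w_{j+1}=w_{j,z}(\varrho,s)-w_{j,z}(z,s)+\int_\varrho^z(w_{j,s}-Vw_j)\,dz .
\]
In passing from the $j$-th set to the next, Cauchy's inequality bounds $\partial_z$ by the factor $e^6J/\varrho$ and $\partial_s$ by $J/\eta$. Because of the weight, integration along a ray in $\theta$ contributes the factor $e^5\varrho/J$. Hence
\[
N_{j+1}\le(e^6J/\varrho+C/\eta)N_j .
\]
The circle $|z|=\varrho$ is covered by $|\theta|\le\pi$, so on this circle
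\[
|w_J|\le C\,(e^{10}J/\varrho+C\sqrt m)^J,\qquad s\in I_7 .
\]
Since $\Pi w_J$ is a polynomial in $z$, the maximum principle extends this bound to $r/80\le|z|\le\varrho$, with a larger prefactor. The $J$-th root of the prefactor is at most $2$ once $J$ exceeds a constant, and for the remaining $J$ we have $|w_J|^{1/J}=O(\sqrt m)$. Thus $|w_J|^{1/J}\le e^{12}m/\varrho=B/e$ for $J\le m+1$, which is (\ref{wb}).

\subsection{Truncation}
A finite Darboux transformation corresponds to a series that terminates. We therefore solve the nonlinear system
\begin{equation}\label{trunc}
2\hat w_{j+1,z}=\hat w_{j,s}-\hat w_{j,zz}+2\hat w_{1,z}\hat w_j\quad(1\le j\le m),\qquad \hat w_{m+1}=0,
\end{equation}
with the same values and first $z$-derivatives at $z=r$ as $w_1,\dots,w_m$.

Put $\hat w_j=w_j+B^jd_j$ and $h_j=B^{-1}d_{j,z}$ for $j\le m$, and $h_{m+1}=0$. Since $V=-2w_{1,z}$, the system becomes
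\begin{align*}
d_{j,z}&=Bh_j,\\
h_{j,z}&=B^{-1}d_{j,s}-2Bh_{j+1}+2B^{-1}w_{1,z}d_j+2Bh_1(B^{-j}w_j+d_j)+2\delta_{jm}B^{-m-1}w_{m+1,z}.
\end{align*}
For ${\bf v}=(d,h)\in\mathbb C^{2m}$, with the maximum norm, this has the form
\[
{\bf v}_z=B^{-1}{\sf J}{\bf v}_s+{\bf F}({\bf v})+{\bf f},\qquad {\sf J}(d,h)=(0,d),\qquad {\bf F}(0)=0 .
\]
We now write $z=re^\theta$ and work on the domain
\[
{\cal D}=\{(\theta,s):\ |\theta|<4,\ s\in I_{7-|\theta|/2}\}.
\]
By (\ref{wb}) and the bound $|w_{1,z}|\le C$, we have $|{\bf f}|\le Ce^{-m}$ there, and $\bf F$ has Lipschitz constant at most $9B$ on $|{\bf v}|\le1$. As ${\sf J}^2=0$, it suffices to solve
\begin{equation}\label{int}
{\bf v}(\theta,s)=\int_0^\theta\big[1+B^{-1}(z-z'){\sf J}\partial_s\big]\big({\bf F}({\bf v})+{\bf f}\big)(\theta',s)\,z'\,d\theta',\qquad z'=re^{\theta'},
\end{equation}
where the path is a segment.

We have $|z'|\le\ell$ and $|z-z'|\le\ell|\theta-\theta'|$. The section of $\cal D$ at $\theta'$ contains the disc of radius $\eta|\theta-\theta'|/2$ about $s$. By Cauchy's inequality, the bracket in (\ref{int}) therefore increases the supremum over that section by a factor at most $1+2\ell/(B\eta)\le2$.

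Give the holomorphic functions on $\cal D$ the norm $\sup e^{-\Lambda|\theta|}|{\bf v}|$, with $\Lambda=36\ell B=m/16$. On the ball of radius $e^{-m/4}$ we have $|{\bf v}|\le1$. There the right side of (\ref{int}) has Lipschitz constant at most $18\ell B/\Lambda=1/2$, and its value at ${\bf v}=0$ has norm at most $Ce^{-m}$. The contraction principle gives a solution with $|{\bf v}|\le Ce^{-3m/4}$. In particular,
\begin{equation}\label{what}
|\hat w_j|\le m^j,\qquad|\hat w_1-w_1|\le e^{-m/2}\qquad\mbox{for }|\theta|<4,\ s\in I_5 .
\end{equation}

\subsection{Polynomial eigenfunctions}
Let $K=\partial_z^m+\sum_{j=1}^m\hat w_j\partial_z^{m-j}$. System (\ref{trunc}) is the operator identity
\[
(\partial_s-\partial_z^2+2\hat w_{1,z})K=K(\partial_s-\partial_z^2).
\]
Thus $K\phi=0$ implies $K(\phi_s-\phi_{zz})=0$. In terms of $\Phi=(m^{-l}\partial_z^l\phi)_{0\le l<m}$, the equation $K\phi=0$ reads $\Phi_z=M\Phi$, where $\|M\|\le m^2$ by (\ref{what}). By uniqueness for this ordinary differential equation, a solution satisfies $\phi_s=\phi_{zz}$ as soon as
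\[
\Phi_s=(M_z+M^2)\Phi\qquad\mbox{at }z=r .
\]
The coefficient here has norm at most $2m^4$. From now on let $\Phi$ be the matrix solution with $\Phi(r,0)=1$, obtained by integrating first in $s$ and then in $z$. Gronwall's inequality gives
\begin{equation}\label{Phi}
\|\Phi\|,\ \|\Phi^{-1}\|\le e^{5m^4}\qquad\mbox{for }|\theta|<4,\ s\in I_5 .
\end{equation}
The first row of $\Phi$ consists of solutions $\phi_1,\dots,\phi_m$ of the heat equation. Each is given by
\begin{equation}\label{ser}
\phi=\sum_{l\ge0}\left[\frac{(z-r)^{2l}}{(2l)!}\,\partial_s^l\phi(r,s)+\frac{(z-r)^{2l+1}}{(2l+1)!}\,\partial_s^l\phi_z(r,s)\right].
\end{equation}
By Cauchy's inequality this series converges for all $z$, so the $\phi_j$ are single valued and entire in $z$. For $|z|\le3r$ and $s\in I_3$, a series of the form (\ref{ser}) is bounded by $e^{C/\eta}$ times the supremum of its two data on $I_4$.

We approximate these data by polynomials, using Cauchy's integral over $\partial I_{9/2}$. For $\lambda$ on this curve, let $\lambda_*$ be the point at distance $8/\eta+\eta/2$ from $\lambda$ along the inner normal. Since $I_4$ is convex with diameter at most $2$, all its points satisfy $|s-\lambda_*|^2\le 4+64/\eta^2$, and so $|s-\lambda_*|\le8/\eta+\eta/4$. Hence the geometric series for $1/(\lambda-s)$ in powers of $s-\lambda_*$ has ratio at most $1-\eta^2/40$. Keeping $m^6$ terms and using (\ref{Phi}), we approximate the data within $e^{-m^5/C}$ on $I_4$.

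Inserting these polynomials in (\ref{ser}) defines heat polynomials $f_j$ of degree less than $2m^6$ in $z$. The $z$-derivatives of $f_j-\phi_j$ up to order $m$ are $O(e^{-m^5/C})$ for $|z|\le2r$, $s\in I_3$. Let $\tilde\Phi=(m^{-l}\partial_z^lf_j)$, and let $W_\phi$ be the Wronskian of the $\phi_j$. The annulus $r/2\le|z|\le2r$ is covered by $|\theta|<4$, so (\ref{Phi}) shows that on this annulus $\tilde\Phi$ is invertible and
\begin{equation}\label{tilde}
W/W_\phi=1+O(e^{-m}),\qquad\|\tilde\Phi_z\tilde\Phi^{-1}\|\le2m^2 .
\end{equation}

Define $g$ by $e^{g}=W_\phi/T$ at $z=r$. Abel's formula gives $\partial_z\log(W_\phi/T)=w_1-\hat w_1$. By (\ref{what}) and (\ref{tilde}), the function $E=We^{-g-G}-\Pi$ is $O(e^{-m/2})$ on $|z|=r$. It is entire in $z$, so the maximum principle proves (\ref{Pa}).

To prove (\ref{Pb}), fix $s$ and a point $z_0$ with $|z_0|=r$. For $0\le i<m$, let $\hat f_i$ be the linear combination of the $f_j$ with $\hat f_i^{(l)}(z_0)=\delta_{li}$ for $l<m$. By (\ref{tilde}) and Gronwall's inequality, $|\hat f_i^{(m-1)}|\le e\,m^{m-1-i}$ for $|z-z_0|\le1/(2m^2)$. For $l=m-1+p$ with $1\le p<2m^6$, Cauchy's inequality then gives
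\[
|\hat f_i^{(l)}(z_0)|\le e\,p!\,(2m^2)^p\,m^{m-1-i}\le m^{9(l-i)} .
\]
Higher derivatives vanish. Now $\pi_L/W=\det(\hat f_i^{(l)}(z_0))_{l\in L,\,i<m}$ at $z_0$, and the rows with $l<m$ are unit vectors. Removing them leaves a determinant of order at most $\min(m,|L|)$, each of whose terms is bounded by $m^{9|L|}$. Therefore $|\pi_L|\le m^{10|L|}|W|$ on $|z|=r$. Together with (\ref{Pa}) and the maximum principle, this proves (\ref{Pb}) and completes the proof of Proposition \ref{prop}.

\section{Lumps}
Let $\gamma_1,\dots,\gamma_n:[0,1]\to\mathbb C$ be $C^\infty$ curves such that $\gamma_i(s)\ne\gamma_j(s)$ for all $s$ and all $i\ne j$. Let $R>\max|\gamma_j|$. We want lumps centred at
\[
Z_j(t)=X_j(t)+iY_j(t)=\eps^{-1}\gamma_j(\eps^2t).
\]

\begin{theorem}\label{thm}
Fix $k$ with ${\rm Re}\,k>0$, and $0<\delta<1$. For every sufficiently small $\eps>0$ there is a positive polynomial $\tau(x,y,t)$ of degree at most $\eps^{-\delta}$ with the following properties. The functions $u=\partial_x\log\tau$ and $\omega=\partial_y\log\tau$ solve (\ref{kpb}) on $\mathbb R^3$, and $u_x=O(|Z|^{-2})$ at infinity for each $t$. For every multi-index $\alpha$,
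\begin{equation}\label{main}
\Big|\partial_{X,Y}^\alpha\Big(u-\sum_{j=1}^nu_0\big(Z-Z_j(t)\big)\Big)\Big|\le C_\alpha\,\eps^{1-\delta}\qquad\mbox{for }|Z|\le R/\eps,\quad0\le t\le\eps^{-2},
\end{equation}
with $C_\alpha$ independent of $\eps$. If the curves are real analytic, the bound on the degree can be replaced by $C|\log\eps|^7$ and the error by $C_\alpha\,\eps|\log\eps|^{62}$.
\end{theorem}

We prove this in Sections 3.1 and 3.2. Constants may now depend on $k$, $R$, $\delta$ and the curves.

\subsection{Choice of the eigenfunctions}
Take $m=\lceil\eps^{-\delta/62}\rceil$ in the smooth case and $m=\lceil6|\log\eps|\rceil$ in the analytic case. In both cases $e^{-m/3}\le\eps^2$ and $\eps m^{62}\to0$.

We need holomorphic functions $\tilde\gamma_j$, $\tilde y_j$ on $I_8$ whose derivatives up to order three are uniformly bounded, and which differ from $\gamma_j$, ${\rm Im}\,\gamma_j$ by $O(\eps^2)$ in $C^1[0,1]$. In the analytic case we use the analytic continuations. In the smooth case we extend $\gamma_j$ and ${\rm Im}\,\gamma_j$ to compactly supported smooth functions and discard all Fourier frequencies of modulus greater than $1/\eta$. The results and their derivatives are uniformly bounded for $|{\rm Im}\,s|\le8\eta$, and the error on the real axis is smaller than any power of $\eta$.

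Put
\begin{equation}\label{q}
q_j=c^{-1/2}\Big(\tilde\gamma_j-\frac{i\eps}{2ac}\,\tilde y_j\,\tilde\gamma_j'\Big),\qquad r=1+200R|c|^{-1/2}.
\end{equation}
The second term in $q_j$ will compensate for $s_2$. Conditions (\ref{hyp}) hold with $C_0$ independent of $\eps$. We take the $f_j$ of Proposition \ref{prop} and define $\tau$ by (\ref{tau}). By Section 2.2 it is positive, has degree at most $4m^7$, and gives a localized solution. It remains to prove (\ref{main}).

\subsection{Expansion of the $\tau$-function}
Fix $t$ and a point $Z_0=X_0+iY_0$ in the region of (\ref{main}). Let $Z_j$ be a centre nearest to $Z_0$, and put $\rho=1+|Z_0-Z_j|$. We let $(X,Y)$ vary in a \emph{complex} polydisc about $(X_0,Y_0)$. Its radius depends only on $a$, and is so small that
\begin{equation}\label{low}
|\tau_0(X-X_j,Y-Y_j)|\ge\rho^2/C
\end{equation}
throughout. Then $z=\mu(X+iY)$ satisfies $|z|\le r/2$ and $|z-q_i|\ge1/C$ for $i\ne j$. Moreover,
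\[
\zeta=z-q_j=O(\eps\rho),\qquad s_1=O(\eps m),\qquad s_2,s_3=O(\eps),\qquad s_4=O(\eps^2).
\]

In the norm $\sup_Lm^{-10|L|}|\pi_L|$, the vector $\pi$ is $O(|e^g|)$ by (\ref{Pb}), and $\|{\cal L}_p\|\le m^{10p+1}$. The exponent in (\ref{flow}) therefore has norm $O(\eps m^{31})$. We estimate the terms of (\ref{schur}) in the mean square norm $\langle|\cdot|^2\rangle^{1/2}$, using (\ref{nu}). Write $W_3$ for the component of ${\cal L}_3\pi$ with $|L|=0$.

$\bullet$ The term with $|L|=0$ is $W+s_1W_z+s_2W_s+s_3W_3+O(\eps^2m^{62}|e^g|)$.

$\bullet$ The term with $|L|=1$ is $-\mu(\Xi/m)W_z+O(\eps^2m^{42}|e^g|)$.

$\bullet$ The terms with $|L|=p\ge2$ add up to at most $(C\eps m^{17})^p|e^g|$, since $p\le2m^7$.

\noindent Consequently
\begin{equation}\label{S1}
S=W-\mu\nu W_z+s_2W_s+s_3W_3+O(\eps^2m^{62}|e^g|).
\end{equation}

Let ${\cal N}=e^{g+G}\prod_{i\ne j}(z-q_i)$, whose modulus is comparable to $|e^g|$. Cauchy's inequality gives $G_s=O(\sqrt m)$ and $E_s=O(\sqrt m\,e^{-m/2})$. Since $W_s=O(m^{21}|e^g|)$, differentiating (\ref{Pa}) at $z=r$ gives $g'=O(m^{21})$. It now follows from (\ref{Pa}) that
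\begin{equation}\label{W}
W={\cal N}\,[\zeta+O(\eps^2)],\qquad W_z={\cal N}\,[1+O(\eps\rho)],\qquad W_s={\cal N}\,[-q_j'+O(\eps\rho m^{21})].
\end{equation}

To estimate $W_3$, apply the first equation of (\ref{hir}) to the Wronskian of the functions $\exp(s_3\partial_z^3)f_j$. At $s_3=0$ it reads
\[
4W_zW_3=4W_zW_{zzz}-3W_{zz}^2+3W_s^2-W(W_{zzzz}+3W_{ss}-4W_{3,z}).
\]
Evaluate this at $z=q_j$. There $W=O(e^{-m/2}|e^g|)$, and the last parenthesis is $O(m^{42}|e^g|)$. In the other terms on the right we replace $W$ by $\zeta{\cal N}$. Up to $O(e^{-m/3}|e^{2g}|)$, the right side becomes
\[
{\cal N}^2\big(12\,\partial_z^2\log{\cal N}+3(q_j')^2\big)={\cal N}^2\big(6v_0+3(q_j')^2\big),
\]
which vanishes by (\ref{V}). Thus $W_3=O(\eps^2|e^g|)$ at $z=q_j$. Since $W_3=O(m^{31}|e^g|)$ for $|z|\le r$, Cauchy's inequality gives, at our point $z$,
\begin{equation}\label{W3}
W_3={\cal N}\cdot O(\eps\rho m^{31}).
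\end{equation}

Substitution of (\ref{W}) and (\ref{W3}) in (\ref{S1}) yields
\[
S={\cal N}\,\big[z-q_j-s_2q_j'-\mu\nu+O(\eps^2\rho m^{62})\big].
\]
Since $Y=Y_j+O(\rho)$, we have $s_2=i\eps\,{\rm Im}\,\gamma_j/(2ac)+O(\eps^2\rho)$. The choice (\ref{q}) therefore gives $q_j+s_2q_j'=\mu Z_j+O(\eps^2\rho)$. Also ${\cal N}={\cal N}_0(1+O(\eps))$, where ${\cal N}_0$ is the value at the centre of the polydisc. Hence, in mean square,
\[
S=\mu{\cal N}_0\,\big[X+iY-Z_j-\nu+O(\eps\rho m^{62})\big].
\]
For complex $(X,Y)$ the polynomial $\tau$ equals $\langle S(X,Y)\overline{S(\bar X,\bar Y)}\rangle$. By (\ref{nu}) and the Cauchy-Schwarz inequality,
\[
\tau=|\mu{\cal N}_0|^2\Big[(X-X_j)^2+(Y-Y_j)^2+\frac1{4a^2}+O(\eps\rho^2m^{62})\Big].
\]
In view of (\ref{low}), the logarithm of $\tau/\tau_0(X-X_j,Y-Y_j)$ is a constant plus a holomorphic function of size $O(\eps m^{62})$ on the polydisc. Each of its derivatives at $(X_0,Y_0)$ is therefore $O(\eps m^{62})$. The other centres are at distance at least $1/(C\eps)$ from $Z_0$, so their lumps contribute $O(\eps)$ to (\ref{main}). This proves Theorem \ref{thm}.

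\subsection{Trajectories}
The profile of the fundamental lump is $u_{0,x}=2(Y^2-X^2+h)/\tau_0^2$, with $h=1/(4a^2)$. Its critical points solve
\[
X(3Y^2-X^2+3h)=0,\qquad Y(3X^2-Y^2-h)=0 .
\]
The only one where $u_{0,x}>0$ is the origin, which is a nondegenerate maximum. Call a \emph{peak} a critical point of $u_x(\cdot,\cdot,t)$ where $u_x>4a^2$. By (\ref{main}) with $|\alpha|\le3$ and the implicit function theorem, the disc $|Z|\le R/\eps$ contains exactly $n$ peaks at each time $t\in[0,\eps^{-2}]$. They are nondegenerate maxima, they depend analytically on $t$, and
\begin{equation}\label{peaks}
\mbox{position}=Z_j(t)+O(\eps^{1-\delta}),\qquad\mbox{height}=8a^2+O(\eps^{1-\delta}).
\end{equation}
Three special cases illustrate this.

$\bullet$ \emph{Patterns at rest.} For constant $\gamma_j$, any finite configuration of points, suitably dilated, is a pattern of lumps that stays at rest in the frame $(X,Y)$, up to the error in (\ref{peaks}), for a time $\eps^{-2}$.

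$\bullet$ \emph{Orbits.} For $\gamma_1=-\gamma_2=e^{i\vartheta s}$, two lumps revolve about each other through any prescribed angle $\vartheta$. The pair described in \cite{E} scatters through a right angle.

$\bullet$ \emph{Braids and knots.} Every braid is represented by smooth non-colliding curves $\gamma_j$. In the variables $(\eps Z,\eps^2t)$ the world lines of the peaks converge uniformly to their graphs, so for small $\eps$ they form the same braid. By Alexander's theorem, every knot and link is the closure of a braid of lumps.

\subsection{Lower bound for the degree}
For analytic curves, the growth of the degree in Theorem \ref{thm} is optimal up to the power of the logarithm.

\begin{proposition}
Let $n=1$ and $\gamma_1(s)=e^s$. Suppose that positive polynomials $\tau$, of degree $N_\eps$ in $(x,y,t)$, satisfy (\ref{main}) for $|\alpha|\le3$ with fixed $\delta<1$ and fixed constants. Then $N_\eps\ge C^{-1}|\log\eps|^{1/10}$ for small $\eps$.
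\end{proposition}

\noindent\emph{Proof.} The peak is a nondegenerate solution of $\tau^3u_{xx}=\tau^3u_{xy}=0$. These are polynomial equations of degree at most $3N_\eps$. By B\'ezout's theorem, its world line lies on an algebraic curve of degree at most $p=9N_\eps^2$. Projecting, we find a polynomial $\cal R$ of degree at most $p$, with largest coefficient of modulus one, such that ${\cal R}(\eps^2t,\eps X)=0$ along the world line.

Let $f(s)={\cal R}(s,e^s)$. By (\ref{peaks}), $|f|\le\eps e^{Cp}$ on $[0,1]$. Also $|f|\le e^{Cp}$ for $|s|\le3$. The two-constants theorem gives $|f|\le\eps^\kappa e^{Cp}$ for $|s|\le2$, with an absolute constant $\kappa>0$.

The $A=(p+1)^2$ functions $s^ie^{ls}$, $0\le i,l\le p$, are a fundamental system of a linear differential equation with constant coefficients. Their Wronskian matrix at $s=0$ is thus invertible, and its entries are integers bounded by $A^A$. Recovering the coefficients of $\cal R$ from $f(0),\dots,f^{(A-1)}(0)$ by Cramer's rule, we obtain
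\[
1\le A\,(A!)^2A^{A^2}\eps^\kappa e^{Cp}\le\eps^\kappa e^{Cp^5}.
\]
Hence $|\log\eps|\le CN_\eps^{10}$. \hfill$\square$

\subsection{Lumps of KPI}
With $(t_1,t_2,t_3)=(x,iy,-4t)$, the first equation of (\ref{hir}) implies that $U=2\partial_x^2\log\tau$ solves
\[
(U_t+6UU_x+U_{xxx})_x=3U_{yy}.
\]
The construction of Section 2.2 applies with
\[
Q=kx+ik^2y-4k^3t,\quad Z=x+2iky-12k^2t,\quad c=-12a,\quad s_3=-4\mu^3t,\quad s_4=0,
\]
because $iy-12kt=iY/(2a)-12at$. The later arguments used only that $c\ne0$, $s_3=O(\eps)$ and $s_4=O(\eps^2)$. All results of this section therefore hold for KPI, with $U=2u_x$.

\section{Conclusions}
Darboux transformations with polynomial eigenfunctions and one wave number realize every slow, smooth, collision-free motion of finitely many well separated equal lumps, for both KP-BI and KPI. The prescribed lumps are steered by the remaining zeros of the Wronskian, which stay outside the observation disc. The solutions are exact, nonsingular and localized for all times, but we describe their profile only in that disc and for $0\le t\le\eps^{-2}$. The exponents $7$, $62$ and $1/10$ have not been optimized.

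\end{document}
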